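\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newtheorem{hw}{Problem}[section]
\newcommand{\ord}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Vst}{V_{\rm st}}

\title{Large N Nuclear Forces to All Orders in Meson Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Baryons in QCD with $N$ colors~\cite{thooft,witten} have a contracted $SU(2N_F)$ spin-flavor symmetry as $N\to\infty$~\cite{gs,dm}. A baryon quantity of order $N^r$ can be written as $N^r$ times a polynomial in $G^{ia}/N$, $J^i/N$ and $T^a/N$, where $G^{ia}$, $J^i$ and $T^a$ are the spin-flavor, spin and flavor generators~\cite{djm,cgolm}. This operator expansion is the central result on baryons in Manohar's lectures~\cite{manohar}, which apply it to masses and couplings, exhibit the cancellations it produces at one pion loop, and describe large $N$ QCD as a semiclassical theory of hadrons. Kaplan and Savage~\cite{ks}, and Kaplan and Manohar~\cite{km}, used the same expansion for two baryons. They argued from quark diagrams that the nucleon-nucleon potential is at most of order $N$, and that terms with different spin and isospin in the $t$-channel are at most of order $1/N$. I will call these the KSM rules. They were extended to three nucleons in ref.~\cite{ps}.

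One might doubt that a theory of hadrons can reproduce these rules. The meson-baryon coupling is of order $\sqrt N$, so a graph in which $n$ mesons are exchanged is of order $N^n$. Banerjee, Cohen and Gelman~\cite{bcg} showed that the required cancellations occur for $n=2$, and asked for a proof to all orders. Belitsky and Cohen~\cite{bc} then found that, with their definition of the potential, three-meson exchange leaves a term of order $N^2$, and ladders with $n$ rungs leave terms of order $N^{n-4}$. They also pointed out that these terms come from mesons which carry energy, whereas the leading quark diagrams describe static exchange. These two difficulties are the large $N$ nuclear potential puzzle. Cohen~\cite{cohen} proposed that the rules hold for energy-independent potentials, and verified this for one class of three-meson graphs with scalar couplings, leaving the ladders open. Epelbaum, Gasparyan, Krebs and Schat~\cite{egks} later asked whether the rules hold for the potentials used in chiral effective field theory, which are defined by Okubo's unitary transformation~\cite{okubo,egm}. The review~\cite{rss} reports no progress beyond Cohen's example, and I know of none since.

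In this paper I will settle both parts of the puzzle. Section~\ref{sec:count} proves that the Okubo and Bloch potentials have the operator expansion, with one overall factor of $N$, \emph{to all orders in meson exchange, for any number of baryons and flavors}. Recoil, baryon mass splittings, multi-meson vertices and meson loops are all included. The KSM rules follow. Section~\ref{sec:static} proves, for two flavors, that after one more unitary transformation the order $N$ potential is the static energy of the classical meson field. Ladders with two or more rungs then make no contribution at order $N$. Section~\ref{sec:three} computes the non-static order $N$ term in three-meson exchange. The transformation that removes it turns out to be the one Epelbaum~\cite{epel} needed to renormalize the three-nucleon force.

The starting point is the hadronic theory of refs.~\cite{bcg,bc}, whose vertices obey the single-baryon counting rules. The mesons are massive, the theory has a fixed regulator, and all statements hold order by order in perturbation theory. Several of the tools are borrowed. The algebra of section~\ref{sec:ham} is of the kind used by Yaffe~\cite{yaffe}, and multiple commutators were used for tree amplitudes on one baryon by Lam and Liu~\cite{ll}. Section~\ref{sec:count} uses the exponential ansatz of Coester and K\"ummel~\cite{ck}, and is similar in spirit to the linked cluster theorem of ref.~\cite{bdl}. The interpolation in section~\ref{sec:static} follows Moser~\cite{moser}. Classical meson fields were obtained as the large $N$ limit of graphs for one baryon in refs.~\cite{am,dhm}, and used for the interaction of two baryons in ref.~\cite{bb}.

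\section{The Static Scalar Model}\label{sec:toy}

Both the difficulty and its cure can be seen in a solvable model. Couple two infinitely heavy baryons to a single mode of a scalar field,
\begin{equation}\label{toy}
H=\omega\, a^\dagger a+\lambda F\left(a+a^\dagger\right),\qquad F=F_1+F_2 .
\end{equation}
The couplings $F_{1,2}$ are numbers of order $\sqrt N$, and $\lambda$ counts vertices. The ground state energy is $-\lambda^2F^2/\omega$. It consists of self-energies and one-meson exchange, and is of order $N$.

The energy-dependent potential $V(E)$ is the sum of all time-ordered graphs in which every intermediate state contains a meson. Since $H$ is tridiagonal in the meson number,
\[
V(E)=\cfrac{\lambda^2F^2}{E-\omega-\cfrac{2\lambda^2F^2}{E-2\omega-\cfrac{3\lambda^2F^2}{E-3\omega-\ldots}}}\ .
\]
At $E=0$, every power of $\lambda^2F^2$ has a strictly negative coefficient. The $n$-meson exchange term, proportional to $(F_1F_2)^n$, is therefore exactly of order $N^n$. These large terms disappear only when one solves $E=V(E)$.

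The ground state is $e^K|0\rangle$, with
\[
K=-N\,\frac{\lambda}{\omega}\,\frac{F}{\sqrt N}\,\frac{a^\dagger}{\sqrt N}.
\]
All the high powers of $N$ come from expanding the exponential of an operator of order $N$. In QCD the couplings are non-commuting matrices, and the model cannot be solved. We will see that the powers of $N$ can nevertheless be kept in the exponent.

\section{The Meson-Baryon Hamiltonian}\label{sec:ham}

\subsection{$N$-Counting Rules for Vertices}

Consider $A$ baryons with positions ${\bf r}_\alpha$ and momenta ${\bf p}_\alpha$. Each carries the completely symmetric $N$-index representation of $SU(2N_F)$, so the $\Delta$ and the rest of the baryon tower are present. The generators will be denoted collectively by $\Lambda^u_\alpha$. All the operators constructed below are symmetric in the baryon labels, so the statistics can be imposed at the end. The mesons are placed in a periodic box with a momentum cutoff. This leaves a finite number of modes $a_k$, with energies $\omega_k>0$. The regulator and the $\omega_k$ do not depend on $N$.

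Define the rescaled variables
\[
\epsilon=\frac1N,\qquad \hat\Lambda^u_\alpha=\frac{\Lambda^u_\alpha}{N},\qquad
{\bf v}_\alpha=\frac{{\bf p}_\alpha}{N},\qquad b_k=\frac{a_k}{\sqrt N}.
\]
Their non-zero commutators are
\begin{equation}\label{comm}
\bigl[\hat\Lambda^u_\alpha,\hat\Lambda^v_\alpha\bigr]=i\epsilon f^{uvw}\hat\Lambda^w_\alpha,\qquad
\bigl[v^i_\alpha,f\bigr]=-i\epsilon\,\frac{\partial f}{\partial r^i_\alpha},\qquad
\bigl[b_k,b^\dagger_l\bigr]=\epsilon\,\delta_{kl},
\end{equation}
where $f$ is any smooth function of the baryon positions. Let $\cA$ be the algebra of polynomials in $\epsilon$, $\hat\Lambda$, ${\bf v}$, $b$ and $b^\dagger$, with such functions as coefficients. We treat $\epsilon$ as an indeterminate, and impose no relations other than eq.~(\ref{comm}). By the Poincar\'e-Birkhoff-Witt theorem, each element then has a unique expansion in ordered monomials. An identity in $\cA$ becomes an operator identity for $N$ colors on setting $\epsilon=1/N$. Let
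\[
\fg=N\cA
\]
be the set of operators which are $N$ times an element of $\cA$.

The Hamiltonian is
\begin{equation}\label{ham}
H=H_0+\lambda H_I,\qquad H_0=N\sum_k\omega_k\,b^\dagger_kb_k,\qquad H_I=H_I^\dagger\in\fg .
\end{equation}
The condition $H_I\in\fg$ is a restatement of the standard counting rules~\cite{witten,djm,manohar}. For a meson field $\phi$, the combination $\phi/\sqrt N$ is linear in $b$ and $b^\dagger$. An $n$-meson self-interaction is $N(\phi/\sqrt N)^n$, and an $n$-meson vertex on a baryon is $N(\phi/\sqrt N)^n$ times a polynomial in $\hat\Lambda$ and ${\bf v}$. The baryon mass is $Nm+Nm'(J/N)^2+\ldots$, and the kinetic energy is $N{\bf v}^2/2m+\ldots$. These last two terms are included in $H_I$. Derivative couplings, flavor breaking, $1/N$ corrections to the coefficients, and baryon contact terms of order $N$ are all allowed. A given term in perturbation theory involves finitely many vertices, so nothing is lost by taking $H_I$ to be a polynomial. From now on, all operators are formal power series in $\lambda$.

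\subsection{Commutators}

Every commutator in eq.~(\ref{comm}) contains a factor of $\epsilon$. The Leibniz rule then gives $[\cA,\cA]\subset\epsilon\cA$, so that
\begin{equation}\label{lie}
[\fg,\fg]\subset\fg,\qquad [\cA,\fg]\subset\cA .
\end{equation}
A product of $n$ elements of $\fg$ is of order $N^n$, but a multiple commutator is only of order $N$. Suppose that $X$ and $Y$ are in $\fg$ and vanish at $\lambda=0$. Then $e^{-X}Oe^{X}$ is in $\fg$ whenever $O$ is, and is in $\cA$ whenever $O$ is. By the Baker-Campbell-Hausdorff formula, $\log\left(e^Xe^Y\right)$ is also in $\fg$.

After normal ordering the mesons, any operator splits uniquely as
\[
O=O_++O_B+O_- .
\]
Here $O_B$ has no meson operators, each term of $O_+$ has creation operators but no annihilation operators, and each term of $O_-$ has at least one annihilation operator. The corresponding subspaces of $\fg$ are $\fg_+$, $\fg_B$ and $\fg_-$. If $P$ is the projector on states with no mesons,
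\[
PO_+=0,\qquad O_-P=0,\qquad POP=O_BP .
\]
We identify $O_BP$ with $O_B$. Note that the operators with $O_+=0$ are closed under multiplication.

\subsection{Effective Hamiltonians}

The wave operator $\Omega=P+\sum_{n\ge1}\lambda^n\Omega_n$ maps a state of bare baryons into the same state with its meson cloud. It is defined by
\begin{equation}\label{bloch}
\Omega P=\Omega,\qquad P\Omega=P,\qquad H\Omega=\Omega\,PH\Omega .
\end{equation}
At order $\lambda^n$, the last equation gives $H_0\Omega_n$ in terms of lower orders. Since $H_0$ is invertible on states with mesons, the solution is unique. The effective Hamiltonians of Bloch~\cite{bloch} and Okubo~\cite{okubo} are
\begin{equation}\label{heff}
H_{\rm Bl}=PH\Omega,\qquad
H_{\rm Ok}=\left(\Omega^\dagger\Omega\right)^{-1/2}\Omega^\dagger H\Omega\left(\Omega^\dagger\Omega\right)^{-1/2}.
\end{equation}
Neither depends on the energy, and $H_{\rm Ok}$ is hermitian. The effective form $O_{\rm Ok}$ of any other operator, such as a current, is given by the second formula with $O$ in place of $H$. The potential is the effective Hamiltonian with its one-baryon terms removed.

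\section{$N$-Counting Rules for Potentials}\label{sec:count}

The terms in eq.~(\ref{heff}) with $2n$ one-meson vertices are individually of order $N^n$. Their sum obeys the following rule.
\begin{itemize}
\item[] {\bf Counting Rule:} For any $A$, any $N_F$, and any Hamiltonian of the form eq.~(\ref{ham}), $H_{\rm Bl}$ and $H_{\rm Ok}$ are in $\fg_B$. That is, their coefficients at each order in $\lambda$ have the form
\begin{equation}\label{rule}
N\,\mathcal P\left(\frac{G^{ia}_\alpha}{N},\frac{J^i_\alpha}{N},\frac{T^a_\alpha}{N},\frac{{\bf p}_\alpha}{N},\frac1N\right),
\end{equation}
where $\mathcal P$ is a polynomial whose coefficients are $N$-independent functions of the positions. If $O/N^r$ is in $\cA$, so is $O_{\rm Ok}/N^r$.
\end{itemize}
The proof is given in the next two subsections.

\subsection{The Wave Operator}

We look for an operator $K=\sum_{n\ge1}\lambda^nK_n$, with $K_n\in\fg_+$, such that
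\begin{equation}\label{cc}
\left(e^{-K}He^{K}\right)_+=0 .
\end{equation}
At order $\lambda^n$ this reads
\[
\left[H_0,K_n\right]+\left(M_n\right)_+=0,
\]
where $M_n$ is a sum of multiple commutators of $H_0$ or $H_I$ with $K_1,\ldots,K_{n-1}$, and $M_1=H_I$. If these lower orders are in $\fg$, then so is $M_n$, by eq.~(\ref{lie}). The commutator with $H_0$ multiplies a term containing $b^\dagger_{k_1}\cdots b^\dagger_{k_s}$ by $\omega_{k_1}+\ldots+\omega_{k_s}$, which is positive and independent of $N$. Thus there is exactly one solution $K_n\in\fg_+$, and $K$ is determined by induction.

Since $PK=0$, we have $Pe^KP=P$. Equation~(\ref{cc}) gives
\[
He^KP=e^K\left(e^{-K}He^K\right)P=e^KP\left(e^{-K}He^K\right)_B .
\]
Multiplying on the left by $P$ shows that the last factor is $PHe^KP$. Therefore $e^KP$ solves eq.~(\ref{bloch}), and by uniqueness
\begin{equation}\label{hbl}
\Omega=e^KP,\qquad H_{\rm Bl}=\left(e^{-K}He^K\right)_B\in\fg_B .
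\end{equation}
This proves the rule for Bloch's Hamiltonian.

\subsection{The Okubo Transformation}

Okubo's Hamiltonian also involves the norm $\Omega^\dagger\Omega$, which contains arbitrarily high powers of $N$. We need to know that it is the exponential of an element of $\fg_B$.

Any $X\in\fg$ can be written as
\begin{equation}\label{split}
X=\Bigl[X_+-(X_+)^\dagger+\tfrac12\bigl(X_B-X_B^\dagger\bigr)\Bigr]
+\Bigl[\tfrac12\bigl(X_B+X_B^\dagger\bigr)\Bigr]
+\Bigl[X_-+(X_+)^\dagger\Bigr].
\end{equation}
The first piece is antihermitian, the second is a hermitian element of $\fg_B$, and the third is in $\fg_-$. This splits $\fg$ into a direct sum of three real subspaces. I claim that there are unique series $S$, $W$ and $R$ in these three subspaces, each vanishing at $\lambda=0$, such that
\begin{equation}\label{factor}
e^K=e^S\,e^W\,e^R .
\end{equation}
To see this, take the logarithm. At order $\lambda^n$ the equation says that $S_n+W_n+R_n$ equals $K_n$ minus a sum of multiple commutators of lower order terms. By induction and eq.~(\ref{lie}), this is a known element of $\fg$. Its three pieces in eq.~(\ref{split}) are $S_n$, $W_n$ and $R_n$.

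Now $e^RP=P$, the operator $W$ commutes with $P$, and $e^S$ is unitary. Hence
\begin{equation}\label{polar}
\Omega=e^Se^WP,\qquad \Omega^\dagger\Omega=e^{2W}P,\qquad
\Omega\left(\Omega^\dagger\Omega\right)^{-1/2}=e^SP,
\end{equation}
and
\begin{equation}\label{hok}
H_{\rm Ok}=\left(e^{-S}He^S\right)_B,\qquad O_{\rm Ok}=\left(e^{-S}Oe^S\right)_B .
\end{equation}
Since $S\in\fg$, eq.~(\ref{lie}) completes the proof of the Counting Rule.

One more property of $S$ will be needed. By eq.~(\ref{factor}),
\[
e^{-S}He^S=e^We^R\left(e^{-K}He^K\right)e^{-R}e^{-W}.
\]
No factor on the right has a $+$ part, so the left-hand side has none. The left-hand side is hermitian, so it has no terms built from annihilation operators alone either. Thus
\begin{equation}\label{block}
e^{-S}He^S=H_{\rm Ok}+\left(\text{terms with at least one $b^\dagger$ and at least one $b$}\right).
\end{equation}

The rule also holds for $e^{-\Sigma}H_{\rm Ok}e^{\Sigma}$, for any $\Sigma\in\fg_B$ that vanishes at $\lambda=0$. Some restriction on $\Sigma$ is necessary. The choice $\Sigma=i\lambda N^2f({\bf r})$ turns the kinetic energy into $({\bf p}+\lambda N^2\nabla f)^2/2Nm$, which contains a term of order $N^3$. Energy independence alone therefore does not guarantee the counting.

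\subsection{Spin and Isospin Dependence}

For two flavors, write the isospin generator as $I^a$. We need one known result about a single baryon~\cite{djm,ks}, which is eq.~(2.4) of ref.~\cite{km}: a fixed polynomial in $G/N$, $J/N$ and $I/N$ that carries isospin $I_t$ and spin $J_t$ has matrix elements of order $N^{-|I_t-J_t|}$ or smaller between baryons whose spins are fixed as $N\to\infty$.

Decompose eq.~(\ref{rule}) into terms with definite isospin $I_{t\alpha}$ and spin $J_{t\alpha}$ on each baryon, and with $\ell$ powers of the baryon momenta. Momentum transfers arise from the functions of position, and are not counted in $\ell$. At fixed spins and momenta, such a term is at most of order
\begin{equation}\label{ksm}
N^{\,1-\ell-\sum_\alpha\left|I_{t\alpha}-J_{t\alpha}\right|}.
\end{equation}
The coefficients are mode sums that do not involve $N$, so the infinite volume limit can be taken in each of them separately. Applying eq.~(\ref{ksm}) to the usual form of the nucleon-nucleon potential gives Table~\ref{tab:ksm}, which agrees in every entry with Table~1 of ref.~\cite{km}. The $k$-body force is obtained from the Hamiltonian for $k$ baryons by subtracting the forces in smaller subsystems. It is a linear combination of elements of $\fg_B$, so it also obeys eq.~(\ref{ksm}).

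\begin{table}[tbp]
\caption{Upper bounds on the terms in the nucleon-nucleon potential, valid to all orders in meson exchange. $S_{12}$ and $Q_{12}$ are the tensor and quadratic spin-orbit operators.\label{tab:ksm}}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cccccc}
\hline
& $1$ & $\sigma_1\cdot\sigma_2$ & $S_{12}$ & ${\bf L}\cdot{\bf S}$ & $Q_{12}$\\
$(J_{t1},J_{t2},\ell)$ & $(0,0,0)$ & $(1,1,0)$ & $(1,1,0)$ & $(1,0,1)$ & $(1,1,2)$\\
\hline
$1$ & $N$ & $1/N$ & $1/N$ & $1/N$ & $1/N^3$\\
$\tau_1\cdot\tau_2$ & $1/N$ & $N$ & $N$ & $1/N$ & $1/N$\\
\hline
\end{tabular}
\end{table}

The kinetic energy and the $J^2/N$ mass splitting were treated as perturbations, so one should check that only finitely many insertions of them matter at a given order. Define the degree of a monomial to be the number of factors of $\epsilon$, ${\bf v}$, $J/N$ and $I/N$ that it contains. By eq.~(\ref{comm}), reordering never lowers the degree, and $N$ times the commutator of monomials of degrees $d$ and $d'$ has degree at least $d+d'-1$. The two insertions in question have degree two. A term with $s$ of them and $n$ other vertices is built using $n+s-1$ commutators, apart from those with $H_0$, which leave the degree unchanged. Its degree is at least $s-n+1$, so it is at most of order $N^{n-s}$.

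\begin{hw}[Two-Meson Exchange]\rm
Consider static baryons with $H_I=\sum_kF_k(a_k+a_k^\dagger)$, where the $F_k$ are hermitian baryon operators of order $\sqrt N$. Define $m_s=\sum_kF_k^2/\omega_k^s$. The order $\lambda^2$ term in $H_{\rm Ok}$ is $-m_1$, and the order $\lambda^4$ term is
\[
-\sum_{kl}\left[\frac{F_kF_lF_lF_k}{\omega_k^2(\omega_k+\omega_l)}
+\frac{F_lF_kF_lF_k}{\omega_k\omega_l(\omega_k+\omega_l)}\right]+\frac12\left\{m_1,m_2\right\}.
\]
Show that the terms of order $N^2$ cancel.

\medskip
\noindent{\bf Solution:} Symmetrize the second term in $k$ and $l$, and use $xyxy+yxyx=xyyx+yxxy+[x,y]^2$. The terms $F_kF_l^2F_k$ then combine with coefficient $-1/\omega_k^2\omega_l$. Since $\{x^2,y^2\}-2xy^2x=[x,[x,y^2]]$, the result is
\[
\sum_{kl}\left[\frac{\left[F_k,\left[F_k,F_l^2\right]\right]}{2\omega_k^2\omega_l}
-\frac{\left[F_k,F_l\right]^2}{2\omega_k\omega_l(\omega_k+\omega_l)}\right].
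\]
The part in which both mesons are exchanged has one commutator on each baryon. For pions each commutator is of order $N[G/N,G/N]\sim1/N$, so this part is of order $1/N^2$, as found in ref.~\cite{bcg}.
\end{hw}

\section{The Static Potential}\label{sec:static}

We now turn to the second part of the puzzle, and identify the order $N$ term. In this section there are two flavors, and $H$ is invariant under isospin and time reversal.

\subsection{The Static Limit}

Let $\Theta$ be time reversal combined with an isospin rotation by $\pi$ about the $2$-axis. It reverses ${\bf p}$, $J$ and $I$, and leaves ${\bf r}$ and $X^{ia}=G^{ia}/N$ unchanged. On one-meson states $\Theta$ is antiunitary, commutes with $H_0$, and has $\Theta^2=1$, so the modes can be chosen such that each $a_k$ is invariant. Then
\[
q_k=\frac{b_k+b_k^\dagger}{\sqrt2},\qquad \pi_k=\frac{i(b_k^\dagger-b_k)}{\sqrt2},\qquad [q_k,\pi_l]=i\epsilon\,\delta_{kl},
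\]
are even and odd, respectively. Denote the even baryon variables $({\bf r}_\alpha,X^{ia}_\alpha)$ by $y$, and the odd ones $({\bf v}_\alpha,J^i_\alpha/N,I^a_\alpha/N)$ by $u_\mu$.

The static limit $\sigma(O)$ of $O\in\cA$ is the function of the commuting variables $y$ and $q$ obtained by setting $\epsilon$, $u_\mu$ and $\pi_k$ to zero. It does not depend on the ordering, and it satisfies
\begin{equation}\label{sigma}
\sigma(OO')=\sigma(O)\,\sigma(O'),\qquad \sigma\bigl(O^\dagger\bigr)=\sigma\bigl(\Theta O\Theta^{-1}\bigr)=\sigma(O)^* .
\end{equation}
Let $\cI$ be the set of operators with $\sigma(O)=0$. A baryon operator in $\cI$ has matrix elements of order $1/N$ at fixed spins and momenta.

The classical energy of a static meson field, in the presence of baryons with fixed positions and orientations $y$, is $N\cE$, where
\[
\cE(y,q)=\sigma(H/N)=\frac12\sum_k\omega_kq_k^2+\lambda\,\sigma(H_I/N).
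\]
The field equations $\partial\cE/\partial q_k=0$ have a unique power series solution $q_*(y)$ that vanishes at $\lambda=0$. Define
\begin{equation}\label{vst}
\Vst(y)=\cE\left(y,q_*(y)\right).
\end{equation}
This is the sum of all connected meson tree graphs, with static propagators $1/({\bf k}^2+\mu^2)$ for a meson of mass $\mu$, and with the baryon vertices treated as commuting sources.

\begin{itemize}
\item[] {\bf Static Rule (two flavors):} There is an antihermitian $Z\in\fg_B$, vanishing at $\lambda=0$, such that to all orders in $\lambda$
\begin{equation}\label{staticrule}
e^{Z}H_{\rm Ok}\,e^{-Z}=N\,\Vst\left({\bf r}_\alpha,\frac{G_\alpha}{N}\right)+N\times\left(\text{an element of }\cI\right).
\end{equation}
The last term is $\ord1$ at fixed spins and momenta. The transformed Hamiltonian still obeys the Counting Rule.
\end{itemize}

\subsection{Elimination of the Non-Static Terms}

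The proof has three steps. The first is to find how $e^S$ acts in the static limit. The map $O\to\Theta O\Theta^{-1}$ preserves $H$, $\fg_+$ and the splitting eq.~(\ref{split}). Since $K$ and $S$ are unique, they are invariant under $\Theta$. By eq.~(\ref{sigma}), $\sigma(S/N)$ is then real. It is also imaginary, because $S$ is antihermitian. Thus $S/N\in\cI$, and we can write
\begin{equation}\label{sform}
S=-iN\Bigl(\sum_\mu c^\mu u_\mu+\sum_kc^k\pi_k+\epsilon\,c^0\Bigr),
\end{equation}
with coefficients in $\cA$ that vanish at $\lambda=0$. By averaging $S$ with $-S^\dagger$, the $c^\mu$ and $c^k$ can be taken hermitian. Their static limits are real functions $c^\mu(y,q)$ and $c^k(y,q)$.

The commutator of any two of the $u_\mu$ and $\pi_k$ is $\epsilon$ times a linear combination of the $u_\mu$. The Leibniz rule then gives $[\cI,N\cI]\subset\cI$, and
\begin{equation}\label{xi}
\sigma\left([O,S]\right)=\xi\,\sigma(O),\qquad
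\xi=\sum_\mu c^\mu(y,q)\,D_\mu+\sum_kc^k(y,q)\,\frac{\partial}{\partial q_k}.
\end{equation}
Here $D_\mu$ is defined by $D_\mu\sigma(O)=\sigma\left(iN[u_\mu,O]\right)$. It is a first order differential operator in $y$ alone, which translates one baryon, or rotates it in spin or isospin.

The second step is to follow the stationary value of the energy as the transformation is turned on. For $0\le t\le1$, let
\[
\cE_t(y,q)=\sigma\left(e^{-tS}He^{tS}/N\right),\qquad \frac{\partial\cE_t}{\partial t}=\xi\,\cE_t .
\]
Let $q_t(y)$ be the stationary point of $\cE_t$ with respect to $q$, and $V_t(y)=\cE_t(y,q_t(y))$ its stationary value. Both exist uniquely as power series in $\lambda$, with coefficients polynomial in $t$, because $\cE_t=\frac12\sum_k\omega_kq_k^2+\ord\lambda$. At $t=0$ we have $V_0=\Vst$. At $t=1$, eq.~(\ref{block}) shows that $\cE_1=\sigma(H_{\rm Ok}/N)+\ord{q^2}$. The stationary point is then at $q=0$, and $V_1=\sigma(H_{\rm Ok}/N)$.

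All derivatives of $\cE_t$ with respect to $q$ vanish at $q_t$. This has three consequences: $\partial V_t/\partial t$ equals $\xi\cE_t$ evaluated at $q_t$, the second term in $\xi$ does not contribute, and $D_\mu\cE_t$ evaluated at $q_t$ equals $D_\mu V_t$. Therefore
\begin{equation}\label{flow}
\frac{\partial V_t}{\partial t}=\sum_\mu c^\mu\left(y,q_t(y)\right)D_\mu V_t .
\end{equation}
The right-hand side is a vector field in the baryon variables acting on $V_t$. The leading Okubo potential thus differs from $\Vst$ only by a redefinition of the positions and orientations of the baryons.

The last step is to undo this redefinition by a unitary transformation. Let $\hat c^\mu_t$ and $\hat V$ be the hermitian baryon operators obtained from $c^\mu(y,q_t(y))$ and $\Vst(y)$ by ordering the $X$'s symmetrically. Define
\[
Z_t=-\frac{iN}{2}\sum_\mu\left\{\hat c^\mu_t,u_\mu\right\},\qquad
\frac{dU_t}{dt}=U_tZ_t,\qquad U_0=1 .
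\]
The operator $Z_t$ is antihermitian, vanishes at $\lambda=0$, and lies in $\fg_B$ and in $N\cI$. These properties are preserved by commutators. The Magnus expansion, which involves only commutators, therefore gives $U_1=e^Z$ with a $Z$ that has the same properties.

Now $O_t=U_t^\dagger\hat VU_t$ satisfies $dO_t/dt=[O_t,Z_t]$. By eq.~(\ref{xi}) with $Z_t$ in place of $S$, the function $\sigma(O_t)$ obeys eq.~(\ref{flow}), and it has the initial value $\Vst$. The solution is unique order by order in $\lambda$, so $\sigma(O_1)=V_1$. In other words,
\[
H_{\rm Ok}/N-e^{-Z}\hat Ve^{Z}\in\cI .
\]
Conjugation by $e^Z$ preserves $\cI$, and gives eq.~(\ref{staticrule}). The Counting Rule is preserved because $Z\in\fg_B$. This completes the proof.

\subsection{Ladders and Seagulls}

The Static Rule applies directly to the two classes of graphs in ref.~\cite{bc}. The ladders and crossed ladders come from the linear coupling $\sum_kF_k(a_k+a_k^\dagger)$, with $F_k=\sqrt Nf_k$. The kinetic energy and the $J^2/N$ splitting vanish in the static limit, so apart from the constant baryon masses,
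\[
\cE=\frac12\sum_k\omega_kq_k^2+\sqrt2\,\lambda\sum_k\sigma(f_k)\,q_k,\qquad
\Vst=-\lambda^2\sum_k\frac{\sigma(f_k)^2}{\omega_k}.
\]
This is just one-meson exchange plus self-energies. For every $n\ge2$, the sum of the $n$-rung graphs contributes at most $\ord1$ to the potential in eq.~(\ref{staticrule}), even though each graph is of order $N^n$.

\begin{hw}[Seagull Graphs]\rm
Couple a scalar field to two baryons by $\sum_\alpha\left[\sqrt Ng\,\phi({\bf r}_\alpha)+\frac12g'\phi({\bf r}_\alpha)^2\right]$. Find the order $N$ potential to all orders in $g$ and $g'$, with $\lambda=1$.

\medskip
\noindent{\bf Solution:} Let $\Delta({\bf r})$ be the regulated static propagator, and $\bar\Delta=\Delta(0)+\Delta({\bf r}_1-{\bf r}_2)$. By symmetry, $\phi/\sqrt N$ has the same value $\varphi$ at both baryons. The field equation is $\varphi=-\bar\Delta(g+g'\varphi)$, and the energy at the stationary point is $g\varphi$. Thus
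\[
N\Vst=-\frac{Ng^2\bar\Delta}{1+g'\bar\Delta}.
\]
The term of order $N^2$ in ref.~\cite{bc} is proportional to $g^4g'$. There is no such term here, even at order $N$.
\end{hw}

\section{Three-Meson Exchange}\label{sec:three}

The transformation $e^Z$ cannot be omitted from the Static Rule. To see this, take static baryons with $H_I=\sum_kF_k(a_k+a_k^\dagger)$, where $F_k/\sqrt N$ is a real linear combination of the $X^{ia}_\alpha$ with position-dependent coefficients. This is the form of the pion coupling. Define $m_s=\sum_kF_k^2/\omega_k^s$ as before, and
\[
g_k=\frac{F_k}{\omega_k},\qquad C_{kl}=[g_k,g_l],\qquad \rho_{kl}=\frac{\omega_k-\omega_l}{\omega_k+\omega_l}.
\]
Epelbaum~\cite{epel} introduced the two generators
\begin{align*}
\Sigma_1&=PH_I\frac{Q}{H_0}H_IPH_I\frac{Q}{H_0^3}H_IP-{\rm h.c.}=[m_1,m_3],\\
\Sigma_2&=PH_I\frac{Q}{H_0}H_I\frac{Q}{H_0}H_I\frac{Q}{H_0^2}H_IP-{\rm h.c.}
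=\frac12\sum_{kl}\rho_{kl}\left(g_kg_lg_kg_l-g_lg_kg_lg_k\right),
\end{align*}
where $Q=1-P$. Each is a sum of commutators of terms with four $g$'s in all, and so lies in $\fg_B$. The Hamiltonians $e^{-\Sigma}H_{\rm Ok}e^\Sigma$, with $\Sigma=\lambda^4(\alpha_1\Sigma_1+\alpha_2\Sigma_2)$, therefore obey the Counting Rule for all real $\alpha_1$ and $\alpha_2$. Their order $\lambda^6$ term is
\begin{equation}\label{v6}
-2\sum_{klm}c(\omega_k,\omega_l)\,\omega_m\,g_kg_lg_m\left[g_m,[g_k,g_l]\right]+\ord1,
\end{equation}
where
\begin{equation}\label{cfun}
c(\omega,\omega')=(\omega-\omega')\left[\left(2\alpha_1+1\right)\frac{\omega+\omega'}{\omega\omega'}
+\frac{\alpha_2-\frac14}{\omega+\omega'}\right].
\end{equation}
The double commutator of three $X$'s is of order $1/N^2$, so the first term in eq.~(\ref{v6}) is of order $N$.

To derive this, we first construct a potential that is static through order $\lambda^6$. Let $\Phi_k=a_k+a_k^\dagger$, $\Pi_k=a_k^\dagger-a_k$, and $s=-\sum_kg_k\Pi_k$, so that $[H_0,s]=-H_I$. Then
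\[
\tilde H=e^{-\lambda s}He^{\lambda s}=H_0+\frac{\lambda^2}2[H_I,s]+\frac{\lambda^3}3\left[[H_I,s],s\right]+\ldots .
\]
Using $[\Phi_k,\Pi_l]=2\delta_{kl}$ and $\sum_k\omega_k\{C_{kl},g_k\}=[m_1,g_l]$, the second and third order terms are
\begin{align*}
\tilde H_2&=-m_1-\frac12\sum_{kl}\omega_kC_{kl}\Phi_k\Pi_l,\\
\tilde H_3&=\sum_l[m_1,g_l]\,\Pi_l+\frac16\sum_{klm}\omega_k[C_{kl},g_m]\left\{\Phi_k,\Pi_m\right\}\Pi_l .
\end{align*}
Next choose $S'=Y-Y^\dagger$, with $Y\in\fg_+$, such that $e^{-S'}\tilde He^{S'}$ has no $+$ part. The recursion is of the same form as that for eq.~(\ref{cc}). It gives $Y_1=0$, and
\begin{equation}\label{y23}
Y_2=\frac14\sum_{kl}\rho_{kl}C_{kl}\,a_k^\dagger a_l^\dagger,\qquad
Y_3=-\sum_l\frac{[m_1,g_l]}{\omega_l}\,a_l^\dagger+\left(\text{terms with coefficient }[C,g]\right).
\end{equation}
Let $U'=e^{\lambda s}e^{S'}$ and $H'=(U'^\dagger HU')_B$.

By eq.~(\ref{xi}), $e^{\lambda s}$ only shifts $q$ in the static limit, and $\sigma(\tilde H/N)=\Vst+\frac12\sum_k\omega_kq_k^2$. Now apply eq.~(\ref{flow}) to $\tilde H$ and $S'$. Every term in $S'$ contains a meson operator, and the theory is invariant under $\lambda\to-\lambda$, $a_k\to-a_k$. Hence $c^\mu(y,q)=\ord{\lambda^2q^2}+\ord{\lambda^3q}$, and $q_t=\ord{\lambda^3}$. Since $V_t=\ord{\lambda^2}$, the right-hand side of eq.~(\ref{flow}) is $\ord{\lambda^8}$. Thus $\sigma(H'/N)=\Vst+\ord{\lambda^8}$, and the $\lambda^6$ term of $H'$ is $\ord1$.

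It remains to relate $H'$ to $H_{\rm Ok}$. The operator $U'P(PU'P)^{-1}$ solves eq.~(\ref{bloch}), and so equals $\Omega$. By eq.~(\ref{polar}), $U'P=e^SP\,e^{\Sigma'}$, where $e^{\Sigma'}=e^WPU'P$ is unitary. It follows that $H'=e^{-\Sigma'}H_{\rm Ok}e^{\Sigma'}$, and that the lowest order term in $\Sigma'$ is the antihermitian part of $PU'P$. Through order $\lambda^4$, the only terms in $PU'P$ that are not hermitian are $\lambda^4$ times
\[
\frac12Ps^2Y_2P+PsY_3P=\frac18\sum_{kl}\rho_{kl}\{g_k,g_l\}C_{kl}-\sum_l\frac{g_l[m_1,g_l]}{\omega_l}+\ord1 .
\]
The $[C,g]$ terms of eq.~(\ref{y23}) give the $\ord1$ remainder, which is an element of $\cA$. The antihermitian parts of the two sums are $\frac14\Sigma_2$ and $-\frac12\Sigma_1$, so
\[
\Sigma'=\lambda^4\left(-\tfrac12\Sigma_1+\tfrac14\Sigma_2+\ord1\right)+\ord{\lambda^6}.
\]
The $\lambda^6$ term of $e^{-\Sigma}H_{\rm Ok}e^\Sigma$ is therefore
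\begin{equation}\label{v6b}
-\left[m_1,\left(\alpha_1+\tfrac12\right)\Sigma_1+\left(\alpha_2-\tfrac14\right)\Sigma_2\right]+\ord1 .
\end{equation}
Up to $\ord1$ reordering terms, the second entry in the commutator is $\sum_{kl}c(\omega_k,\omega_l)g_kg_lC_{kl}$. In its commutator with $m_1=\sum_m\omega_mg_m^2$, terms with two $C$'s are in $N\cI$. The remaining term is eq.~(\ref{v6}).

The order $N$ term is not zero in general. For example, take two modes with $g_1=\sqrt NX^{11}$ and $g_2=\sqrt NX^{21}$. Then $C_{12}=iJ^3/4N$, and eq.~(\ref{v6}) becomes
\[
-N(\omega_1-\omega_2)\,c(\omega_1,\omega_2)\left(X^{11}X^{21}\right)^2+\ord1 .
\]
The two functions in eq.~(\ref{cfun}) are linearly independent. The leading potential is thus static at this order, for all spectra and couplings, if and only if
\begin{equation}\label{alphas}
\alpha_1=-\tfrac12,\qquad \alpha_2=\tfrac14 .
\end{equation}

There is an independent check on this result. Epelbaum worked at $N=3$, with no $\Delta$. He found that one-pion exchange does not factor out of certain three-nucleon graphs in $H_{\rm Ok}$, which spoils their renormalization, and he chose $\Sigma$ to remove the offending terms. Let mesons $i$ and $j$ be exchanged between the first and second baryons, and meson $k$ between the second and third. Consider the term in which the vertices on each baryon occur in the order $i,j,k$. For $\alpha_1=\alpha_2=0$, its coefficient in the commutator eq.~(\ref{v6b}), with the $F$'s stripped off, is
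\[
-\frac{4\,c(\omega_j,\omega_k)}{\omega_i\,\omega_j^2\,\omega_k^2}-\frac{4\,c(\omega_j,\omega_i)}{\omega_k\,\omega_j^2\,\omega_i^2}.
\]
This is exactly the difference between his Okubo result for the box graph (d), eq.~(3.29) of ref.~\cite{epel} with the parameters set to zero, and his final result, eq.~(3.32).\footnote{In eq.~(3.29) of the arXiv version of ref.~\cite{epel}, the two terms of $c$ appear with coefficients $1-2\alpha_2$ and $1+2\alpha_1$. The parameter values quoted there differ from eq.~(\ref{alphas}) by this relabelling and rescaling. The comparison at $\alpha_1=\alpha_2=0$ is not affected.} Epelbaum remarked that his problem resembled the large $N$ puzzle. At this order, renormalizability and the Static Rule select the same transformation.

\section{Conclusions}

The spin-flavor operator expansion for one baryon extends to the forces among any number of baryons, at every order in meson exchange. Once the vertices obey the single-baryon counting rules, no relations among meson masses or couplings are needed. The Okubo transformation is the exponential of an operator of order $N$, and each commutator costs a factor of $1/N$. This proves Cohen's conjecture~\cite{cohen} for the Okubo and Bloch potentials, and answers the question of ref.~\cite{egks}. For two flavors, the order $N$ effects of non-static mesons amount to a redefinition of the baryon coordinates, and what remains is the energy of the classical meson field.

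These results concern the regulated perturbation series. I have not shown that the series converges, or that the bounds are uniform as the cutoff is removed or the pion mass goes to zero. As in refs.~\cite{km,bcg}, the potential acts on the whole baryon tower, and the nucleon-nucleon potential is its matrix element between nucleons. Integrating out the $\Delta$ introduces energy denominators of order $1/N$, and is not covered. The Static Rule uses the fact that the flavor generators are small on the low-lying states, so its extension to general three-flavor baryons remains open.

\begin{thebibliography}{99}
\bibitem{thooft} G.~'t~Hooft, Nucl. Phys. B72 (1974) 461.
\bibitem{witten} E.~Witten, Nucl. Phys. B160 (1979) 57.
\bibitem{gs} J.-L.~Gervais and B.~Sakita, Phys. Rev. Lett. 52 (1984) 87.
\bibitem{dm} R.~Dashen and A.V.~Manohar, Phys. Lett. B315 (1993) 425, 438.
\bibitem{djm} R.~Dashen, E.~Jenkins and A.V.~Manohar, Phys. Rev. D49 (1994) 4713; D51 (1995) 3697.
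\bibitem{cgolm} C.~Carone, H.~Georgi and S.~Osofsky, Phys. Lett. B322 (1994) 227; M.~Luty and J.~March-Russell, Nucl. Phys. B426 (1994) 71.
\bibitem{manohar} A.V.~Manohar, \emph{Large N QCD}, Les Houches lectures, hep-ph/9802419.
\bibitem{ks} D.B.~Kaplan and M.J.~Savage, Phys. Lett. B365 (1996) 244.
\bibitem{km} D.B.~Kaplan and A.V.~Manohar, Phys. Rev. C56 (1997) 76, nucl-th/9612021.
\bibitem{ps} D.R.~Phillips and C.~Schat, \emph{Three-nucleon forces in the $1/N_c$ expansion}, arXiv:1307.6274.
\bibitem{bcg} M.K.~Banerjee, T.D.~Cohen and B.A.~Gelman, Phys. Rev. C65 (2002) 034011, hep-ph/0109274.
\bibitem{bc} A.V.~Belitsky and T.D.~Cohen, \emph{The large-$N_c$ nuclear potential puzzle}, hep-ph/0202153.
\bibitem{cohen} T.D.~Cohen, \emph{Resolving the large-$N_c$ nuclear potential puzzle}, nucl-th/0209072.
\bibitem{egks} E.~Epelbaum, A.M.~Gasparyan, H.~Krebs and C.~Schat, \emph{Three-nucleon force at large distances: Insights from chiral effective field theory and the large-$N_c$ expansion}, arXiv:1411.3612.
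\bibitem{okubo} S.~Okubo, Prog. Theor. Phys. 12 (1954) 603.
\bibitem{egm} E.~Epelbaum, W.~Gl\"ockle and U.-G.~Mei{\ss}ner, Nucl. Phys. A637 (1998) 107, nucl-th/9801064.
\bibitem{rss} T.R.~Richardson, M.R.~Schindler and R.P.~Springer, \emph{Implications of large-$N_c$ QCD for the NN interaction}, arXiv:2212.13049.
\bibitem{epel} E.~Epelbaum, \emph{Four-nucleon force using the method of unitary transformation}, arXiv:0710.4250.
\bibitem{yaffe} L.G.~Yaffe, Rev. Mod. Phys. 54 (1982) 407.
\bibitem{ll} C.S.~Lam and K.F.~Liu, Phys. Rev. Lett. 79 (1997) 597.
\bibitem{ck} F.~Coester and H.~K\"ummel, Nucl. Phys. 17 (1960) 477.
\bibitem{bdl} S.~Bravyi, D.P.~DiVincenzo and D.~Loss, Ann. Phys. 326 (2011) 2793.
\bibitem{moser} J.~Moser, Trans. Amer. Math. Soc. 120 (1965) 286.
\bibitem{am} A.V.~Manohar, Phys. Lett. B336 (1994) 502, hep-ph/9407211.
\bibitem{dhm} N.~Dorey, J.~Hughes and M.P.~Mattis, Phys. Rev. Lett. 73 (1994) 1211, hep-ph/9406406.
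\bibitem{bb} \emph{Baryon-baryon interactions in large $N_C$ chiral perturbation theory}, hep-ph/9504421.
\bibitem{bloch} C.~Bloch, Nucl. Phys. 6 (1958) 329.
\end{thebibliography}

\end{document}
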